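\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\ir}{\mathrm{i}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}

\title[Linear stability of pipe Poiseuille flow]
{A short proof of the linear stability of pipe Poiseuille flow at high Reynolds number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Wei and Zhang that pipe Poiseuille flow is linearly stable under general three-dimensional perturbations at high Reynolds number. The proof includes the enhanced dissipation bound. It rests on one resolvent estimate, proved at once for all wave numbers and all positions of the critical layer, and on one explicit boundary layer.
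\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The stability of laminar flow in a circular pipe has been studied since the work of Reynolds \cite{Rey}. In experiments the flow becomes turbulent when the Reynolds number is large, but computations reveal no unstable eigenvalue \cite{DR,MT}. Proving that there is none is delicate, because viscosity at a rigid wall can destabilize a flow that is stable for the Euler equations. This happens for plane Poiseuille flow \cite{GGN,WB}. It does not happen for plane Couette flow, by a theorem of Romanov \cite{Rom}. For the pipe, linear stability under general perturbations at high Reynolds number was established by Chen, Wei and Zhang \cite{CWZ}. Their proof, the only one known to us, is a long analysis of many parameter regimes. The purpose of this paper is to give a simpler one.

Let $\Omega=\{(x_1,x_2,z): r=(x_1^2+x_2^2)^{1/2}<1,\ z\in\mathbb R/L_z\mathbb Z\}$ and $V=1-r^2$. Linearizing the Navier--Stokes equations with viscosity $\nu>0$ at the Poiseuille flow $Ve_z$ gives
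\begin{equation}\label{eq:LNS}
\left\{\begin{aligned}
&\pa_tu-\nu\Delta u+V\pa_zu+(u\cdot\nabla V)e_z+\nabla P=0,\\
&\nabla\cdot u=0,\qquad u|_{r=1}=0.
\end{aligned}\right.
\end{equation}
Let $\mathbb P$ be the Leray projection. The generator of \eqref{eq:LNS} is
\[
\cL_\nu u=\mathbb P\big(\nu\Delta u-V\pa_zu-(u\cdot\nabla V)e_z\big),
\]
defined on the divergence-free fields in $H^2(\Omega)\cap H^1_0(\Omega)$. It has compact resolvent, so its spectrum consists of eigenvalues. Let $m(\nu)$ be the supremum of their real parts. Then $m(\nu)=\max(m_0(\nu),m_1(\nu))$, where $m_0$ accounts for the eigenfunctions independent of $z$, and $m_1$ for those with zero mean in $z$.

We prove the following result.

\begin{Theorem}\label{thm:main}
There are absolute constants $c,c_0\in(0,1)$ such that, whenever $0<\nu L_z\le c_0$,
\[
m_0(\nu)\le-c\nu,\qquad m_1(\nu)\le-c(\nu/L_z)^{1/2}.
\]
In particular, $m(\nu)\le-c\nu$.
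\end{Theorem}

This contains \cite[Theorem 1.1]{CWZ}, where $\nu(L_z+1)\le c_0$ is assumed, and also the enhanced dissipation bound for $m_1(\nu)$ stated after it.

No result of \cite{CWZ} is assumed. Apart from textbook facts, we quote only Lemma \ref{lem:airy}, a property of the Airy function from the theory of plane Couette flow \cite{Rom,CLWZ}. The same property is an external input in \cite{CWZ}. Section \ref{sec:ideas} explains which ideas come from earlier work and where the simplification lies.

\smallskip
We use the following notation.
\begin{itemize}
\item $C$ and $c$ are positive absolute constants, whose values may change between occurrences.
\item $n\in\mathbb Z$ and $l>0$ are the azimuthal and axial wave numbers, and
\[
\ep=\nu/l,\qquad n_*=\max(|n|,1),\qquad k=(n_*^2+l^2)^{1/2}.
\]
\item $\langle f,g\rangle=\int_0^1f\bar g\,r\rd r$, $\ \|g\|^2=\langle g,g\rangle$, and $\|g\|_1^2=\|g'\|^2+n_*^2\|g/r\|^2+l^2\|g\|^2$.
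\item $H$ is the completion of $C_c^\infty(0,1)$ in $\|\cdot\|_1$. It contains the functions in $C^1[0,1]$ that vanish at both ends. Its elements are continuous, vanish at both ends, and satisfy
\begin{equation}\label{eq:sob}
k\|g\|\le\|g\|_1,\qquad |g(r)|\le\|g\|_1,\qquad r|g(r)|^2\le2\|g\|\|g\|_1 .
\end{equation}
The last two bounds follow from $|g(r)|^2\le2\int_r^1|g||g'|$.
\end{itemize}

\section{Formulation of the linearized system}\label{sec:form}

Let $su=\cL_\nu u$, where $u$ has zero mean in $z$. By regularity for the Stokes system, $u$ is smooth in $\overline\Omega$. Each Fourier component of $u$ in $(\theta,z)$ solves the same equation, and complex conjugation changes $(n,l,s)$ into $(-n,-l,\bar s)$. We may therefore assume that
\begin{equation}\label{eq:mode}
u=\big(u_r(r)e_r+u_\theta(r)e_\theta+u_z(r)e_z\big)e^{\ir(n\theta+lz)},\qquad n\in\mathbb Z,\quad l\ge2\pi/L_z .
\end{equation}

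\subsection{The curl of a Fourier mode}

Put
\[
\mu=n^2+l^2r^2,\qquad b=\frac{2nl}{\mu},\qquad T=\frac\mu r\pa_r\Big(\frac r\mu\pa_r\Big)-\frac{\mu}{r^2}.
\]
Since $\mu^{-1}T$ is symmetric for $\langle\cdot,\cdot\rangle$, the formal adjoint of $T$ is $T^*=\mu^{-1}T\mu$. To any field of the form \eqref{eq:mode} we attach the pair
\[
W=ru_r,\qquad Y=\ir(nu_z-lru_\theta).
\]

\begin{Lemma}\label{lem:curl}
A divergence-free field $u$ of the form \eqref{eq:mode} is determined by its pair $(W,Y)$. The pair of $\curl u$ is $(Y,-TW-bY)$.
\end{Lemma}

\begin{proof}
The divergence condition reads $W'+\ir(nu_\theta+lru_z)=0$. Hence
\[
u_\theta=\ir(nW'+lrY)/\mu,\qquad u_z=\ir(lrW'-nY)/\mu .
\]
For $\omega=\curl u$ we have $r\omega_r=Y$, $\ \omega_\theta=\ir lu_r-u_z'$ and $r\omega_z=(ru_\theta)'-\ir nu_r$. Therefore
\[
\ir(n\omega_z-lr\omega_\theta)=\ir\Big(\frac nr(ru_\theta)'+lru_z'\Big)+\frac\mu{r^2}W
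=-\frac\mu r\Big(\frac{rW'}\mu\Big)'-bY+\frac\mu{r^2}W. \qedhere
\]
\end{proof}

\subsection{The reduced system}

The vorticity of the base flow is $2re_\theta=2\pa_\theta$, whose Lie bracket with $u$ is $2\ir nu$. So the linearized vorticity equation is
\begin{equation}\label{eq:vort}
(s+\ir lV)\omega+\nu\curl\curl\omega=2\ir nu-2r\omega_re_z .
\end{equation}
Set $Q=TW$ and $U=Q+bY$. By Lemma \ref{lem:curl}, the pairs of $\omega$, $\curl\omega$ and $\curl\curl\omega$ are
\[
(Y,-U),\qquad(-U,\,-TY+bU),\qquad(-TY+bU,\ TU+bTY-b^2U).
\]
The right side of \eqref{eq:vort} has the pair $(2\ir nW,0)$. Thus
\begin{align}
(s+\ir lV)Y-\nu(TY-bU)&=2\ir nW,\label{eq:Y}\\
(s+\ir lV)U-\nu(TU+bTY-b^2U)&=0.\label{eq:U}
\end{align}
Define $\gamma$, $\la$ and $d$ by
\begin{equation}\label{eq:lambda}
\gamma=\max(0,-\Re s/l),\qquad s/l=\ir(\la-1)-\gamma,\qquad d(r)=\la-r^2 .
\end{equation}
Then $\Im\la\le0$ and $(s+\ir lV)/l=\ir d-\gamma$. Note that $bTY=T^*(U-Q)$. Let
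\[
\beta=4n^2/\mu,\qquad\kappa=4n^2l^2/\mu^2 .
\]
We keep \eqref{eq:U} as the first equation, and subtract $b$ times \eqref{eq:Y} from it to get the second:
\begin{equation}\label{eq:sys}
\left\{\begin{aligned}
&-\ep TU+\ir dU-\ep T^*(U-Q)+\ep\kappa U=F_1,\\
&-\ep TU+\ir dQ+\ir\beta W=F_2,\\
&\ Q=TW.
\end{aligned}\right.
\end{equation}
Here $(F_1,F_2)=\gamma(U,Q)$. The no-slip and divergence conditions give
\begin{equation}\label{eq:bc}
W(1)=W'(1)=Y(1)=0,\qquad U(1)=Q(1).
\end{equation}

\emph{Convention for $n=0$.} In this case $b=\beta=\kappa=0$, $U=Q$, and $T(rg)=r(g''+g'/r-g/r^2-l^2g)$. We divide $W,Y,U,Q$ by $r$, keep their names, and reset $\mu=1$. Then \eqref{eq:Y}, \eqref{eq:sys} and \eqref{eq:bc} hold for every $n\in\mathbb Z$ with
\begin{equation}\label{eq:T}
T=\frac\mu r\pa_r\Big(\frac r\mu\pa_r\Big)-\frac{n_*^2}{r^2}-l^2 .
\end{equation}
From now on $T$ denotes this operator.

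For $n\ne0$, the functions $W,Y,U$ are $r$ times the radial components of $u,\omega,\Delta u$. For $n=0$ they are these radial components themselves. In both cases $W,Y,U,Q$ are smooth on $[0,1]$ and vanish at $r=0$.

\subsection{Basic properties of $T$}

Let $p=\mu'/\mu$. Then
\[
T=\frac1r\pa_r(r\pa_r)-\frac{n_*^2}{r^2}-l^2-p\,\pa_r,\qquad 0\le p\le\frac2r,\qquad(rp)'=r\kappa,\qquad0\le\kappa\le\frac1{r^2}.
\]
Integration by parts gives, for $g,h\in H$,
\begin{equation}\label{eq:form}
|\langle Tg,h\rangle|\le3\|g\|_1\|h\|_1,\qquad
-\Re\langle Tg,g\rangle=\|g\|_1^2-\tfrac12\langle\kappa g,g\rangle\ge\tfrac12\|g\|_1^2 .
\end{equation}
The same holds for $T^*$. On $[\frac14,1]$ we can also write
\begin{equation}\label{eq:wall}
T=\pa_r^2-k^2+a_1\pa_r+a_0,\qquad|a_1|+|a_1'|\le C,\quad|a_0|\le Ck^2(1-r).
\end{equation}

\section{Main ideas and outline of the proof}\label{sec:ideas}

\subsection{What is taken from earlier work}

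Radial velocity and radial vorticity are the classical unknowns of Burridge and Drazin \cite{BD}. The form \eqref{eq:sys} of the equations is due to Chen, Wei and Zhang \cite{CWZ}, and only its derivation above is different. The energy identity behind \eqref{eq:step1} is also theirs, and \eqref{eq:hardy} is the simplest case of their Hardy inequality. As in \cite{CLWZ,CWZ}, we first impose the artificial conditions $U=Q=W=0$ at the wall, and then restore \eqref{eq:bc} with an Airy boundary layer. The argument for \eqref{eq:mass} comes from the same papers.

Testing with a regularized inverse of $d$, with data in a negative norm, is done for Couette flow in \cite[Section 3]{CLWZ}. Limiting absorption bounds for the Rayleigh equation are a standard tool in inviscid damping \cite{WZZ}, and inviscid resolvent bounds are used to prove viscous ones in \cite{AH}.

\subsection{The system with artificial boundary conditions}

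The energy identity controls $U$ but not $Q$, and the nonlocal term $v=\beta W$ is not small. In \cite{CWZ} this is overcome by separate arguments in five regimes of $(\la,n,l)$. We work instead in a single norm $\|\cdot\|_X$ adapted to the critical layer. Let $N=\|U\|_X+\|Q\|_X$ and $D=\ep^{1/2}\|U\|_1$, and let $M$ be the dual norm of the data. We prove
\[
D^2\le MN,\qquad N\le C\big(\|v\|_1+D+M\big),\qquad\|v\|_1\le Ct^{1/2}N+Ct^{-3/2}(D+M)
\]
for all $t\in(0,1]$. A small fixed $t$ gives $N\le CM$.

The first inequality comes from the energy identity. The second holds because, once $v$ is regarded as given, the system is triangular in $(U-Q,U)$ up to a term of size $D$. The third is the main point. We view the second equation of \eqref{eq:sys} as a Rayleigh equation and move $\la$ away from the real axis by a fraction $t$ of the critical layer scale. In the unknown $v$, a uniform bound for this equation follows from Lemma \ref{lem:hardy}, an inequality that involves neither the viscosity nor the wave numbers.

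\subsection{The boundary layer}

Errors concentrated at the wall are small in the dual norm. As a result, one Airy profile with a cutoff is accurate enough for all $\la,n,l$. No intermediate elliptic problems have to be solved, and the axisymmetric modes need no separate construction. The profile produces a slip $W'(1)$, and the remainder can cancel only a fraction $O(\ep^{1/24})$ of it. This is incompatible with \eqref{eq:bc} unless $u=0$.

\section{The linearized system with artificial boundary conditions}\label{sec:int}

In this section $\ep>0$, $l>0$, $n\in\mathbb Z$ and $\Im\la\le0$ are arbitrary. Define
\begin{equation}\label{eq:eta}
\eta=\max\big\{\ep^{1/2},\ |\ep\la|^{1/3},\ \ep k^2,\ \dist(\la,[0,1])\big\},
\end{equation}
\[
\|g\|_X^2=\ep\|g\|_1^2+\eta\|g\|^2,\qquad\|F\|_*=\sup\big\{|\langle F,\varphi\rangle|:\varphi\in H,\ \|\varphi\|_X\le1\big\}.
\]
By \eqref{eq:form}, for $g\in H$,
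\begin{equation}\label{eq:dual}
\|\ep Tg\|_*+\|\ep T^*g\|_*+\|\ep\kappa g\|_*\le C\ep^{1/2}\|g\|_1,\qquad\|g\|_*\le\eta^{-1/2}\|g\|\le\eta^{-1}\|g\|_X .
\end{equation}

\begin{Proposition}\label{prop:int}
If $U,Q,W\in H$ solve \eqref{eq:sys}, then
\[
\|U\|_X+\|Q\|_X+\|W\|+\eta^{3/8}|W'(1)|\le C\big(\|F_1\|_*+\|F_2\|_*\big).
\]
\end{Proposition}

\subsection{The scalar equation}

For $0<t\le1$ put $d_t=d-\ir t\eta$. Since $\Im d\le0$, we have $|d_t|\ge\max(|d|,t\eta)$.

\begin{Lemma}\label{lem:mult}
For $g\in H$ and $0<t\le1$,
\begin{gather}
(t\eta)^{1/2}\|g/d_t\|+t^{3/2}\|g/d_t\|_X\le C\|g\|_1,\label{eq:m1}\\
\|\eta g/d_1\|_X\le C\|g\|_X,\label{eq:m2}
\end{gather}
and the same bounds hold with $\bar d_t$, $\bar d_1$ in place of $d_t$, $d_1$. Moreover,
\begin{equation}\label{eq:m3}
\|g\|_X\le C\big(\ep^{1/2}\|g\|_1+\|dg\|_*\big).
\end{equation}
\end{Lemma}

\begin{proof}
The substitution $x=r^2$ gives $\int_0^1|d_t|^{-2}r\rd r\le\pi/(2t\eta)$. With \eqref{eq:sob}, this bounds the first term of \eqref{eq:m1}. Next, $d_t'=-2r$ and
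\[
\ep r^2\le\ep|\la|+\ep|d|\le\eta^3+\eta^2|d_t|\le2t^{-2}\eta|d_t|^2 .
\]
The product rule therefore gives
\[
\|g/d_t\|_X^2\le Ct^{-2}\big(\ep\eta^{-2}\|g\|_1^2+\eta\|g/d_t\|^2\big).
\]
This implies \eqref{eq:m1}, because $\ep\le\eta^2$, and \eqref{eq:m2}, because $|d_1|\ge\eta$. The proof for the conjugates is identical.

To prove \eqref{eq:m3}, let $S=\{r\in(0,1):|d|<\eta/2\}$. Outside $S$ we have $|d_1|\le3|d|$. By \eqref{eq:m2}, multiplication by $\eta/\bar d_1$ and by $d/d_1=1+\ir\eta/d_1$ is bounded for $\|\cdot\|_X$. Hence
\[
\eta\int_{(0,1)\setminus S}|g|^2r\rd r\le9\Big\langle dg,\frac{\eta}{\bar d_1}\frac d{d_1}g\Big\rangle\le C\|dg\|_*\|g\|_X .
\]
It remains to show that
\[
\eta\int_S|g|^2r\rd r\le C\ep^{1/2}\|g\|_1\|g\|_X .
\]
If $\eta=\dist(\la,[0,1])$, then $S$ is empty. If $\eta=\ep k^2$, use $k\|g\|\le\|g\|_1$. Otherwise, note that $\int_Sr\rd r\le\eta$, so the left side is at most $\eta^2\sup_S|g|^2$. If $\eta=\ep^{1/2}$, this is at most $\ep\|g\|_1^2$. If $\eta=|\ep\la|^{1/3}$, then $|\la|=\eta^3/\ep\ge\eta$, so $r^2\ge|\la|/2$ on $S$. By \eqref{eq:sob},
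\[
\eta^2\sup_S|g|^2\le C\eta^2|\la|^{-1/2}\|g\|\|g\|_1=C(\ep\eta)^{1/2}\|g\|\|g\|_1 .\qedhere
\]
\end{proof}

\begin{Lemma}\label{lem:scalar}
Let $\mathcal T$ be $T$ or $T^*$. If $g,v\in H$ and $-\ep\mathcal Tg+\ir dg=F+\ir v$, then
\[
\|g\|_X\le C\big(\|F\|_*+\|v\|_1\big).
\]
\end{Lemma}

\begin{proof}
Suppose first that $v=0$. Pair the equation with $g$ and take real parts. Since $\Re(\ir d)\ge0$, \eqref{eq:form} gives $\ep\|g\|_1^2\le2\|F\|_*\|g\|_X$. The equation and \eqref{eq:dual} give $\|dg\|_*\le\|F\|_*+C\ep^{1/2}\|g\|_1$. Inserting both bounds in \eqref{eq:m3} yields $\|g\|_X\le C\|F\|_*$.

In general put $g_0=v/d_1$. Then $\|g_0\|_X\le C\|v\|_1$ by \eqref{eq:m1}, and $\ir dg_0=\ir v-\eta g_0$. So $g-g_0$ solves the equation with right side $F+\ep\mathcal Tg_0+\eta g_0$. By \eqref{eq:dual}, the dual norm of this is at most $\|F\|_*+C\|v\|_1$, and the first case applies.
\end{proof}

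\subsection{The Rayleigh equation}

\begin{Lemma}\label{lem:ray}
Let $n\ne0$, $W\in H$, $Q=TW\in H$ and $v=\beta W$. Then $\langle Q,v\rangle$ is real, and for $0<t\le1$,
\[
\|v\|_1^2+\|W\|^2\le C\big|\langle d_tQ+v,\,v/\bar d_t\rangle\big| .
\]
\end{Lemma}

\begin{proof}
Integration by parts gives
\[
E:=-\langle Q,v\rangle=4n^2\int_0^1\Big(\frac{|W'|^2}\mu+\frac{|W|^2}{r^2}\Big)r\rd r\ge4\|W\|^2 .
\]
Substitute $W=\mu v/(4n^2)$ and integrate the cross term $\mu'(|v|^2)'$ by parts. With $x=\mu/n^2\ge1$, we get
\begin{align*}
E&=\frac1{4n^2}\int_0^1\Big(\mu|v'|^2+\Big(\frac{\mu^2}{r^2}-\frac{4n^2l^2}\mu\Big)|v|^2\Big)r\rd r\\
&=\frac14\int_0^1\Big(x|v'|^2+\Big(x-\frac{4(x-1)}{n^2x^2}\Big)\frac{\mu|v|^2}{r^2}\Big)r\rd r .
\end{align*}
Now $n^2\ge1$, and
\[
x-\frac{4(x-1)}{x^2}=x+\frac2x-\frac94+\Big(\frac2x-\frac32\Big)^2\ge2\sqrt2-\frac94>\frac47 .
\]
Hence $E\ge\frac17\|v\|_1^2$.

Let $\Phi=\int_0^1|v|^2d_t^{-1}r\rd r$, so that $\langle d_tQ+v,v/\bar d_t\rangle=\Phi-E$. Lemma \ref{lem:hardy}, with $\zeta=\la-\ir t\eta$, gives
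\[
\Re\Phi\le\tfrac2{15}\|v\|_1^2+C\Im\Phi\le\tfrac{14}{15}E+C|\Phi-E| .
\]
Since $E\le\Re\Phi+|\Phi-E|$, it follows that $E\le C|\Phi-E|$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:int}}

Put
\[
v=\beta W,\qquad N=\|U\|_X+\|Q\|_X,\qquad D=\ep^{1/2}\|U\|_1,\qquad M=\|F_1\|_*+\|F_2\|_* .
\]

\noindent\textbf{Step 1.} Pair the first equation of \eqref{eq:sys} with $U$ and the second with $Q$, add, and take real parts. The terms containing $d$ are nonnegative. The term $\ir\langle v,Q\rangle$ is purely imaginary by Lemma \ref{lem:ray}, or zero if $n=0$. By \eqref{eq:form}, the viscous terms add up to
\[
-2\ep\Re\langle TU,U\rangle+\ep\langle\kappa U,U\rangle=2\ep\|U\|_1^2 .
\]
Thus
\begin{equation}\label{eq:step1}
2D^2\le MN .
\end{equation}

\noindent\textbf{Step 2.} With $Z=U-Q$, the system gives
\begin{align*}
-\ep T^*Z+\ir dZ&=F_1-F_2-\ep\kappa U+\ir v,\\
-\ep TU+\ir dU&=F_1-\ep\kappa U+\ep T^*Z .
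\end{align*}
Apply Lemma \ref{lem:scalar} and \eqref{eq:dual}, first to $Z$ and then to $U$. We obtain
\begin{equation}\label{eq:step2}
N\le C\big(\|v\|_1+D+M\big).
\end{equation}

\noindent\textbf{Step 3.} The second equation of \eqref{eq:sys} can be written as
\[
d_tQ+v=-\ir(F_2+\ep TU)-\ir t\eta Q .
\]
By \eqref{eq:dual} and \eqref{eq:m1}, for every $\varphi\in H$,
\begin{equation}\label{eq:step3}
\big|\langle d_tQ+v,\,\varphi/\bar d_t\rangle\big|\le C\big(t^{-3/2}(D+M)+t^{1/2}N\big)\|\varphi\|_1 .
\end{equation}
If $n\ne0$, take $\varphi=v$ and use Lemma \ref{lem:ray}. If $n=0$, then $v=0$ and we take $\varphi=W$, for which the left side equals $|\langle TW,W\rangle|=\|W\|_1^2$. In both cases
\[
\|v\|_1+\|W\|\le Ct^{-3/2}(D+M)+Ct^{1/2}N .
\]

Insert this in \eqref{eq:step2} and fix $t$ to be a small absolute constant. This gives $N+\|W\|\le C(D+M)$, and then $N+\|W\|\le CM$ by \eqref{eq:step1}. Finally, by Lemma \ref{lem:trace},
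\[
|W'(1)|\le C\|W\|^{1/4}\|Q\|^{3/4}\le C\eta^{-3/8}M .
\]
The proposition is proved.\qed

\section{The approximate boundary layer}\label{sec:bl}

We keep the notation of Section \ref{sec:int}, assume $\ep\le1$, and write $y=1-r$. Let
\[
\delta=(\ep/2)^{1/3},\qquad\zeta_0=\delta^2\Big(\frac{\la-1}\ep-\ir k^2\Big),\qquad A=\delta^{-1}(1+|\zeta_0|)^{1/2}.
\]
The layer will have thickness $1/A$. Since $\Im\la\le0$, we have $\Im\zeta_0\le0$, and $A^2$ lies between the maximum and the sum of $\delta^{-2}$, $k^2$ and $|\la-1|/\ep$. Consequently
\begin{equation}\label{eq:A}
A\ge\ep^{-1/3},\qquad A\ge k,\qquad\ep A^2\le C(1+\eta),\qquad\eta A\ge c .
\end{equation}
For the last bound, note that $\eta\ge(\ep/2)^{1/3}$ if $|\la|\ge\frac12$, while $A\ge(2\ep)^{-1/2}$ if $|\la|\le\frac12$.

\begin{Proposition}\label{prop:bl}
There is an absolute constant $\ep_1>0$ with the following property. If $\ep\le\ep_1$, there exist $w\in C^\infty[0,1]$, supported in $[\frac14,1]$, and $W_b\in H$ such that $w(1)=1$, $TW_b=w$ and
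\begin{equation}\label{eq:slip}
|W_b'(1)|\ge cA^{-1}.
\end{equation}
Moreover, with $R=-\ep Tw+\ir dw$,
\begin{equation}\label{eq:err}
\|R\|_*+\|\ep\kappa w\|_*+\ep^{1/2}\|w\|_*+\|\beta W_b\|_*\le C\ep^{1/24}\eta^{3/8}A^{-1}.
\end{equation}
\end{Proposition}

We first construct the profile.

\begin{Lemma}\label{lem:profile}
There is a solution of
\begin{equation}\label{eq:f}
-\ep(f''-k^2f)+\ir(\la-1+2y)f=0\quad(y\ge0),\qquad f(0)=1,
\end{equation}
such that $|f(y)|\le Ce^{-cAy}$ and
\begin{equation}\label{eq:mass}
\Big|\int_0^\infty f(y)e^{-ky}\rd y\Big|\ge cA^{-1}.
\end{equation}
\end{Lemma}

\begin{proof}
With $A_0$ as in Lemma \ref{lem:airy}, let $G(y)=A_0(\zeta_0+y/\delta)/A_0(\zeta_0)$. That lemma gives $cA\le|G'(0)|\le CA$. Since $A_0'''(\zeta)=\ir\zeta A_0'(\zeta)$, the function $f=G'/G'(0)$ solves \eqref{eq:f}.

The inequality $|\zeta_0+\sigma/\delta|\ge|\zeta_0|/2$ can fail for $\sigma>0$ only if $|\zeta_0|/2<\sigma/\delta<3|\zeta_0|/2$. So it holds on at least a third of any interval $(0,y)$. By Lemma \ref{lem:airy},
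\[
|G(y)|\le\exp\Big(-\frac c\delta\int_0^y(1+|\zeta_0+\sigma/\delta|)^{1/2}\rd\sigma\Big)\le e^{-cAy},\qquad|G'(y)|\le CA(1+Ay)^{1/2}|G(y)| .
\]
This proves the decay of $f$. Finally, since $k\le A$,
\[
\Big|\int_0^\infty G'e^{-ky}\rd y\Big|=\Big|1-k\int_0^\infty Ge^{-ky}\rd y\Big|\ge1-\frac k{k+cA}\ge\frac c{1+c},
\]
which gives \eqref{eq:mass}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bl}]
Fix a smooth cutoff $\chi$ with $\chi=0$ for $r\le\frac14$ and $\chi=1$ for $r\ge\frac12$. Put $\tilde f(r)=f(1-r)$ and $w=\chi\tilde f$. Then
\begin{equation}\label{eq:mom}
\|y^j\tilde f\|\le CA^{-j-1/2},\qquad j=0,1,2,3 .
\end{equation}
By \eqref{eq:form} and the Lax--Milgram lemma, $TW_b=w$ has a solution $W_b\in H$. It is smooth on $(0,1]$.

\smallskip
\noindent\textbf{Step 1. The size of $W_b$.} The function
\[
\Theta(r)=\int_r^1\frac{\mu(\rho)}\rho\int_0^\rho\frac{\sigma|w(\sigma)|}{\mu(\sigma)}\rd\sigma\rd\rho\ge0
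\]
satisfies $T\Theta\le-|w|$ by \eqref{eq:T}. The maximum principle, applied to $\Re(e^{\ir\alpha}W_b)-\Theta$ for each real $\alpha$, gives $|W_b|\le\Theta$. For $\frac14\le\sigma\le\rho\le1$ we have $\sigma\mu(\rho)/(\rho\mu(\sigma))\le4$. Hence
\begin{equation}\label{eq:Wb}
\sup|W_b|\le4\int_0^1(1-\sigma)|w(\sigma)|\rd\sigma\le CA^{-2}.
\end{equation}

\smallskip
\noindent\textbf{Step 2. The slip.} Multiply $TW_b=w$ by $\phi=\chi e^{-ky}$ and integrate by parts, using \eqref{eq:wall}:
\[
\int_0^1w\phi\rd r=W_b'(1)+\int_0^1W_b\big(\phi''-k^2\phi-(a_1\phi)'+a_0\phi\big)\rd r .
\]
The bracket is bounded by $C(k+k^2y)e^{-ky}$, whose integral is at most $C$. So the last term is $O(A^{-2})$ by \eqref{eq:Wb}. By the decay of $f$, the left side differs from the integral in \eqref{eq:mass} by $O(A^{-2})$. Since $A\ge\ep^{-1/3}$, this proves \eqref{eq:slip} for small $\ep$.

\smallskip
\noindent\textbf{Step 3. The errors.} We have $d=\la-1+2y-y^2$. By \eqref{eq:wall} and \eqref{eq:f},
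\[
R=-\ep\big(a_1w'+2(\chi'\tilde f)'-\chi''\tilde f\big)-(\ep a_0+\ir y^2)w .
\]
Pair this with $\varphi\in H$. In the first group, move the derivatives off $w$ and $\chi'\tilde f$ by integration by parts. In the second, use Hardy's inequality $\|\varphi/y\|_{L^2(1/4,1)}\le C\|\varphi\|_1$. By \eqref{eq:mom} and \eqref{eq:A},
\[
|\langle R,\varphi\rangle|\le C\big(\ep A^{-1/2}+\ep k^2A^{-5/2}+A^{-7/2}\big)\|\varphi\|_1\le C\ep A^{-1/2}\|\varphi\|_1 .
\]
The same bound holds for $\ep\kappa w$, since $\kappa\le16$ on the support of $w$. Hardy's inequality also gives $|\langle w,\varphi\rangle|\le CA^{-3/2}\|\varphi\|_1$. As $\beta\le4$, \eqref{eq:Wb} and \eqref{eq:A} give
\[
\|\beta W_b\|_*\le C\eta^{-1/2}A^{-2}\le CA^{-3/2}.
\]
Since $\|\varphi\|_1\le\ep^{-1/2}\|\varphi\|_X$, the left side of \eqref{eq:err} is at most $C\big((\ep/A)^{1/2}+A^{-3/2}\big)$. Finally, by \eqref{eq:A} and $\eta\ge\ep^{1/2}$,
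\begin{align*}
A\eta^{-3/8}(\ep/A)^{1/2}&=\big(\ep^2A^2\eta^{-3/2}\big)^{1/4}\le C\big(\ep(1+\eta)\eta^{-3/2}\big)^{1/4}\le C\ep^{1/16},\\
A\eta^{-3/8}A^{-3/2}&=(\eta A)^{-3/8}A^{-1/8}\le C\ep^{1/24}.
\end{align*}
This proves \eqref{eq:err}.
\end{proof}

\section{Proof of linear stability}

We now prove Theorem \ref{thm:main}. Let $su=\cL_\nu u$ with $u\ne0$.

\subsection{The bound for $m_0(\nu)$}

Suppose that $\pa_zu=0$. Then the horizontal part $u_h=(u_1,u_2,0)$ is divergence free. Pairing the equation with $u_h$ gives
\[
s\|u_h\|_{L^2(\Omega)}^2=-\nu\|\nabla u_h\|_{L^2(\Omega)}^2 .
\]
If $u_h=0$, then $u\cdot\nabla V=0$, and the same identity holds for $u$. In either case the Poincar\'e inequality in the unit disc gives $\Re s\le-c\nu$.

\subsection{The bound for $m_1(\nu)$}

Let $u$ have the form \eqref{eq:mode}. Then $\ep=\nu/l\le\nu L_z\le c_0$, and we take $c_0\le\ep_1$. Suppose, for a contradiction, that
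\begin{equation}\label{eq:hyp}
\Re s\ge-c_1(\nu l)^{1/2},
\end{equation}
where $c_1\in(0,1)$ is a small absolute constant. In the notation \eqref{eq:lambda}, this means $0\le\gamma\le c_1\ep^{1/2}$. By \eqref{eq:dual},
\begin{equation}\label{eq:gamma}
\|\gamma g\|_*\le c_1\|g\|_X\qquad\text{for all }g\in H .
\end{equation}

Let $\tau=U(1)=Q(1)$, take $w$, $W_b$ and $R$ from Proposition \ref{prop:bl}, and set
\[
U_e=U-\tau w,\qquad Q_e=Q-\tau w,\qquad W_e=W-\tau W_b .
\]
These functions belong to $H$ and solve \eqref{eq:sys} with
\[
F_1=\gamma U_e-\tau(R+\ep\kappa w-\gamma w),\qquad F_2=\gamma Q_e-\tau(R+\ir\beta W_b-\gamma w).
\]
Apply Proposition \ref{prop:int}. If $c_1$ is small, \eqref{eq:gamma} lets us absorb the terms $\gamma U_e$ and $\gamma Q_e$. By \eqref{eq:err},
\begin{equation}\label{eq:final}
\|U_e\|_X+\|Q_e\|_X+\|W_e\|+\eta^{3/8}|W_e'(1)|\le C\ep^{1/24}\eta^{3/8}A^{-1}|\tau| .
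\end{equation}
On the other hand $W'(1)=0$, so \eqref{eq:slip} gives
\[
|W_e'(1)|=|\tau||W_b'(1)|\ge cA^{-1}|\tau| .
\]
If $c_0$ is small, these two inequalities force $\tau=0$. Then \eqref{eq:final} gives $U=Q=W=0$.

If $n\ne0$, it follows that $Y=(U-Q)/b=0$. If $n=0$, then $Y\in H$ solves $-\ep TY+\ir dY=\gamma Y$ by \eqref{eq:Y}. Lemma \ref{lem:scalar} and \eqref{eq:gamma} then give $Y=0$ for small $c_1$. In both cases $u=0$ by Lemma \ref{lem:curl}, a contradiction.

So \eqref{eq:hyp} fails for every eigenfunction of the form \eqref{eq:mode}. Since $l\ge2\pi/L_z$ and $\nu L_z\le1$, we conclude that
\[
m_1(\nu)\le-c_1(\nu/L_z)^{1/2}\le-c_1\nu .
\]
Theorem \ref{thm:main} is proved.\qed

\section{Appendix}

\subsection{A Hardy inequality with a complex parameter}

Write $[v]^2=\int_0^\infty(|v'|^2+|v|^2/r^2)\,r\rd r$. If $v\in H$ is extended by zero, then $[v]\le\|v\|_1$.

\begin{Lemma}\label{lem:hardy}
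For $v\in H$ and $\Im\zeta<0$, the integral $\displaystyle\Phi(\zeta)=\int_0^1\frac{|v|^2r\rd r}{\zeta-r^2}$ satisfies
\[
\Re\Phi(\zeta)\le\tfrac2{15}[v]^2+C\Im\Phi(\zeta).
\]
\end{Lemma}

All that matters about the constant is that $\frac18<\frac2{15}<\frac17$.

\begin{proof}
By density we may assume $v\in C_c^\infty(0,1)$. In the variable $r^2$, the function $\Phi$ is the Cauchy integral of a smooth density with compact support. So it is holomorphic in the lower half-plane, continuous up to the real axis, and zero at infinity. By the maximum principle for $\Re\Phi-C\Im\Phi$, it is enough to prove the inequality for the boundary values.

For $\zeta\le0$, $\Phi(\zeta)$ is real and nonpositive. For $\zeta>0$ we rescale $r$, which preserves $[v]$, and reduce to $\zeta=1$ with $v\in C_c^\infty(0,\infty)$. Put $a=v(1)$. By the Plemelj formula,
\[
\Re\Phi=\mathrm{p.v.}\int_0^\infty\frac{|v|^2r\rd r}{1-r^2},\qquad\Im\Phi=\frac\pi2|a|^2 .
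\]
Write $v=v_0+ah$ with $h=\min(r,1/r)$. We have $v_0(1)=0$, and $(rh')'=h/r$ for $r\ne1$. So $v_0$ and $h$ are orthogonal for $[\,\cdot\,]$, and $[v_0]\le[v]$. By the Cauchy--Schwarz inequality, $|v_0(r)|\le|\log r|^{1/2}[v]$.

The function $\psi=r(1-r^2)$ satisfies $-\psi''-\psi'/r+\psi/r^2=8\psi/(1-r^2)$, and $v_0/\psi$ is smooth on $[0,1]$. Hence
\begin{equation}\label{eq:hardy}
\int_0^1\Big(|v_0'|^2+\frac{|v_0|^2}{r^2}-\frac{8|v_0|^2}{1-r^2}\Big)r\rd r=\int_0^1\psi^2\Big|\Big(\frac{v_0}\psi\Big)'\Big|^2r\rd r\ge0 .
\end{equation}
Now expand $|v_0+ah|^2$ in $\Re\Phi$, and discard the nonpositive contribution of $|v_0|^2$ from $r>1$:
\[
\Re\Phi\le\frac18[v]^2+2|a|[v]\int_0^\infty\frac{|\log r|^{1/2}h\,r\rd r}{|1-r^2|}+|a|^2\,\mathrm{p.v.}\int_0^\infty\frac{h^2r\rd r}{1-r^2}.
\]
Both integrals are finite. Young's inequality gives $\Re\Phi\le\frac2{15}[v]^2+C|a|^2$.
\end{proof}

\subsection{A trace inequality}

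\begin{Lemma}\label{lem:trace}
If $W\in H$ and $Q=TW\in L^2(r\rd r)$, then $|W'(1)|\le C\|W\|^{1/4}\|Q\|^{3/4}$.
\end{Lemma}

\begin{proof}
By \eqref{eq:sob} and \eqref{eq:form}, $k^2\|W\|^2\le\|W\|_1^2\le2\|Q\|\|W\|$. As $k\ge1$, this gives $k^2\|W\|+\|W\|_1\le4\|Q\|$. By \eqref{eq:wall}, it follows that $\|W\|_{H^2(I)}\le C\|Q\|$ on $I=(\frac14,1)$. Now use the Gagliardo--Nirenberg inequality $\|W'\|_{L^\infty(I)}\le C\|W\|_{L^2(I)}^{1/4}\|W\|_{H^2(I)}^{3/4}$.
\end{proof}

\subsection{The integrated Airy function}

Let $\Ai$ be the Airy function, and let
\[
A_0(\zeta)=\int_{e^{\ir\pi/6}\zeta}^{+\infty}\Ai(x)\rd x .
\]
This entire function satisfies $A_0'''(\zeta)=\ir\zeta A_0'(\zeta)$. We quote the following result. It goes back to Romanov \cite{Rom}; for this form see \cite[Section 8]{CLWZ}, where it is proved in a slightly larger half-plane.

\begin{Lemma}\label{lem:airy}
The function $A_0$ has no zeros in the half-plane $\Im\zeta\le0$, and there
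\[
\Re\frac{A_0'(\zeta)}{A_0(\zeta)}\le-c(1+|\zeta|)^{1/2},\qquad\Big|\frac{A_0'(\zeta)}{A_0(\zeta)}\Big|\le C(1+|\zeta|)^{1/2}.
\]
\end{Lemma}

\end{document}
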